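# A short proof of the regularity and depth theorems for squarefree powers of forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crupi, Ficarra and Lax proved the Erey–Hibi formula for the regularity of the squarefree powers of the edge ideal of a forest. They also showed that the normalized depth function of this ideal is non-increasing. We derive both theorems from one elementary recursion for simplicial homology, without Betti splittings. The argument also determines which multigraded Betti numbers are nonzero, and it leads to a closed formula for the depth.

## 1. Introduction

Let $G$ be a finite forest with vertex set $V$ and matching number $\nu(G)$. Let $S=K[X_v:v\in V]$, where $K$ is any field. Write $V(M)$ for the set of vertices covered by a matching $M$. The *squarefree power* $I(G)^{[k]}$ is generated by the monomials $\prod_{v\in V(M)}X_v$, where $M$ runs over the matchings with $k$ edges. The *normalized depth function* [7] is
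$$g(k)=\operatorname{depth}S/I(G)^{[k]}-(2k-1),\qquad 1\le k\le\nu(G).$$

Following Erey and Hibi [8], a matching $M$ of $G$ is *$k$-admissible* if it has a partition into $r$ nonempty parts such that no edge of $G$ joins two different parts and $|M|\le r+k-1$. The largest size of such a matching is $\operatorname{aim}(G,k)$.

**Theorem 1** (Crupi–Ficarra–Lax [4]). *Let $G$ be a forest.*

(a) *$\operatorname{reg}I(G)^{[k]}=\operatorname{aim}(G,k)+k$ for $1\le k\le\nu(G)$.*

(b) *$g(k+1)\le g(k)$ for $1\le k<\nu(G)$.*

### Previous work

The case $k=1$ of (a) is due to Zheng [12]. Erey and Hibi [8] proved the upper bound for all $k$ and equality for $k=2$, and they conjectured (a).

The proof in [4] uses three nested Betti splittings, verified by a Tor-vanishing criterion. It then works with separate recursions for depth, regularity and $\operatorname{aim}$. It also imports the case $k=1$, results on the top power from [2] and [7], and several lemmas of [8]. It is the only earlier proof of (b) that I know.

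Chau, Das, Roy and Saha [3] extended the lower bound in (a) to hypergraphs, again by Betti splittings, and extended the equality to block graphs. Ghosh and Selvaraja [9] computed the top homology of the complexes used below for all graphs with a perfect matching. This gives another route to the lower bound.

### What is new

We give a short proof of all of Theorem 1, including the upper bound in (a). Beyond basic simplicial homology, it uses only Hochster's formula, the Auslander–Buchsbaum formula and Berge's augmenting path lemma. No earlier result on edge ideals or their powers is used.

Both parts follow from a single statement. For a matching $M$, call an edge of the induced subgraph $G[V(M)]$ *extra* if it is not in $M$. Let $e(M)$ be the number of extra edges.

The forest $G[V(M)]$ has $2|M|$ vertices and $|M|+e(M)$ edges, so it has $|M|-e(M)$ components. These components give the finest partition allowed in the definition of admissibility. Hence
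$$M\text{ is }k\text{-admissible}\iff e(M)<k. \tag{1}$$
In particular, every matching with exactly $k\ge1$ edges is $k$-admissible.

A *marked matching* is a pair $(M,D)$, where $M$ is a matching and $D$ consists of one end of each edge of $M$. Let $N[D]$ be the set of vertices *dominated* by $D$, that is, lying in $D$ or adjacent to a vertex of $D$. Note that $V(M)\subseteq N[D]$.

**Theorem 2.** *Let $G$ be a forest, $k\ge1$ and $W\subseteq V$. The multigraded Betti number $\beta_{i,W}(I(G)^{[k]})$ is nonzero if and only if $G$ has a marked matching $(M,D)$ with*
$$e(M)<k\le|M|,\qquad V(M)\subseteq W\subseteq N[D],\qquad i=|W|-|M|-k.$$

For $k=1$ this is the forest case of Kimura's criterion [11]. The key step, Lemma 3, extends the fold lemma for independence complexes [6], applied at a leaf, to all $k$. To my knowledge, Theorem 2 and the depth formula in Section 5 are new for $k\ge2$. Section 5 is not needed for Theorem 1.

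## 2. The recursion

Let $F$ be a forest. For $U\subseteq V(F)$, write $\nu(U)=\nu(F[U])$ and $U+v=U\cup\{v\}$. For integers $k\ge0$ and $m$, put
$$\Delta_k(F)=\{U\subseteq V(F):\nu(U)<k\},\qquad h_{k,m}(F)=\dim_K\widetilde H_{k+m-2}(\Delta_k(F);K).$$
The complex $\Delta_0(F)$ has no faces and no homology.

For $k\ge1$, the Stanley–Reisner ideal of $\Delta_k(G)$ is $I(G)^{[k]}$. Hochster's formula [10, Theorem 8.1.1] says that its Betti numbers lie in squarefree multidegrees and that
$$\beta_{i,W}(I(G)^{[k]})=\dim_K\widetilde H_{|W|-i-2}(\Delta_k(G[W]);K)=h_{k,\,|W|-i-k}(G[W]). \tag{2}$$

For a complex $\Delta$, let $\Delta-v$ consist of the faces avoiding $v$, and let $\operatorname{lk}_\Delta v=\{U\in\Delta-v:U+v\in\Delta\}$. The long exact sequence of the pair $(\Delta,\Delta-v)$ is
$$\cdots\to\widetilde H_j(\Delta-v)\to\widetilde H_j(\Delta)\to\widetilde H_{j-1}(\operatorname{lk}_\Delta v)\to\widetilde H_{j-1}(\Delta-v)\to\cdots. \tag{3}$$
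In particular, if $\Delta-v$ is a cone, then $\widetilde H_j(\Delta)\cong\widetilde H_{j-1}(\operatorname{lk}_\Delta v)$.

We use two elementary facts about matchings. Adding an isolated vertex does not change the matching number. Deleting a leaf together with its neighbour lowers the matching number by exactly one.

**Lemma 3.** *Let $x,y,z$ be a path in $F$ such that $x$ is a leaf, and either $z$ is a leaf or $\deg y=2$. Then for $k\ge1$,*
$$h_{k,m}(F)=h_{k,m}(F-z)+h_{k-1,m-1}(F-x-y).$$

*Proof.* Let $\Delta=\Delta_k(F)$ and $\Lambda=\operatorname{lk}_\Delta z$. Replacing $z$ by $x$ in a vertex set cannot raise its matching number, since a matching that uses $xy$ could have used $zy$ instead. So $z\mapsto x$ defines a simplicial retraction of $\Delta$ onto $\Delta-z=\Delta_k(F-z)$. The sequence (3) therefore splits:
$$\widetilde H_j(\Delta)\cong\widetilde H_j(\Delta_k(F-z))\oplus\widetilde H_{j-1}(\Lambda).$$

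Since $x$ is isolated in $F-y$, the complex $\Lambda-y$ is a cone with apex $x$. Thus
$$\widetilde H_{j-1}(\Lambda)\cong\widetilde H_{j-2}(\operatorname{lk}_\Lambda y).$$

Finally, one of $y,z$ is a leaf of $F-x$, and $x$ is a leaf of $F$. So for $U\subseteq V(F)\setminus\{x,y,z\}$,
$$\nu(U+y+z)=1+\nu(U),\qquad \nu(U+x+y+z)=1+\nu(U+z).$$
These identities say that renaming $x$ as $z$ turns $\operatorname{lk}_\Lambda y$ into $\Delta_{k-1}(F-x-y)$. Now take $j=k+m-2$. ∎

The base of the recursion is known (see, for example, [9]). We include a proof.

**Lemma 4.** *If $F$ consists of $c\ge1$ disjoint edges, then $h_{k,c}(F)=\binom{c-1}{k-1}$, and $h_{k,m}(F)=0$ for $m\ne c$.*

*Proof.* We may assume $k\ge1$. For $c=1$, the complex $\Delta=\Delta_k(F)$ is two points if $k=1$ and a segment if $k\ge2$.

For $c\ge2$, choose an edge $xy$, and put $F'=F-x-y$ and $\Lambda=\operatorname{lk}_\Delta y$. Since $\Delta-y$ is a cone, $\widetilde H_{j+1}(\Delta)\cong\widetilde H_j(\Lambda)$. The sequence (3) for $\Lambda$ and $x$ reads
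$$\cdots\to\widetilde H_j(\Delta_k(F'))\to\widetilde H_j(\Lambda)\to\widetilde H_{j-1}(\Delta_{k-1}(F'))\to\cdots.$$
By induction, both outer terms vanish unless $j=k+c-3$. In that degree the sequence is therefore short exact, and the middle term has dimension $\binom{c-2}{k-1}+\binom{c-2}{k-2}=\binom{c-1}{k-1}$. ∎

## 3. Proof of Theorem 2

Call a marked matching $(M,D)$ of $F$ a *$(k,m)$-witness* if $D$ dominates all of $F$ and $e(M)<k\le|M|=m$. The case $W=\emptyset$ of Theorem 2 is trivial. By (2), it remains to prove, for every nonempty forest $F$ and all $k\ge0$ and $m$, that
$$h_{k,m}(F)\ne0\iff F\text{ has a }(k,m)\text{-witness}.$$

We use induction on $|V(F)|$. Both sides fail if $k=0$, so let $k\ge1$. Both also fail if $F$ has an isolated vertex, since then $\Delta_k(F)$ is a cone and that vertex cannot be dominated. If $F$ consists of $c$ disjoint edges, a witness must use all of them. It thus exists exactly when $1\le k\le m=c$, which agrees with Lemma 4.

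Otherwise, let $x,y,w$ be the first three vertices of a longest path in $F$. Then $x$ is a leaf. If $\deg y=2$, put $z=w$. If not, let $z$ be a third neighbour of $y$. In this case $z$ is a leaf, since it also begins a longest path. Lemma 3 applies in both cases, so it suffices to show:

> $F$ has a $(k,m)$-witness if and only if $F-z$ has a $(k,m)$-witness or $F-x-y$ has a $(k-1,m-1)$-witness.

In a witness for $F$ or for $F-z$ we may assume that $y\in D$. Indeed, $x$ is dominated, so otherwise $x\in D$ and $xy\in M$, and we can move the mark from $x$ to $y$.

($\Leftarrow$) A witness for $F-z$ with $y\in D$ is also a witness for $F$. If instead $F-x-y$ has a $(k-1,m-1)$-witness, then $z$ is not isolated in $F-x-y$, so $\deg y=2$. Add the edge $xy$ and mark $y$. The only possible new extra edge is $yz$, so we obtain a $(k,m)$-witness for $F$.

($\Rightarrow$) Let $(M,D)$ be a witness for $F$ with $y\in D$. If $yz\in M$, replace it by $yx$. This keeps $D$ and creates no extra edge, so we may assume $yz\notin M$.

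If $z\notin V(M)$, we have a witness for $F-z$. Otherwise $z$ is matched to a vertex other than $y$, so $z$ is not a leaf. Hence $\deg y=2$ and $xy\in M$. Remove $xy$ from $M$ and $y$ from $D$. This removes the extra edge $yz$, and $z$ remains dominated because it is still matched. We obtain a $(k-1,m-1)$-witness for $F-x-y$. ∎

## 4. Proof of Theorem 1

**Part (a).** The regularity is the largest value of $|W|-i$ with $\beta_{i,W}\ne0$. In Theorem 2 we may always take $W=V(M)$, with any marking. Therefore
$$\operatorname{reg}I(G)^{[k]}=k+\max\{|M|:e(M)<k\le|M|\}.$$
By (1), and since $\operatorname{aim}(G,k)\ge k$, the maximum is $\operatorname{aim}(G,k)$. ∎

For (b) we need to enlarge a marked matching.

**Lemma 5.** *If $(M,D)$ is a marked matching with $|M|<\nu(G)$, then there is a marked matching $(M',D')$ with $|M'|=|M|+1$ and $N[D']\supseteq N[D]$.*

*Proof.* By Berge's lemma [1], a matching that is not maximum has an augmenting path. This is a path whose ends are unmatched and whose edges lie alternately outside and inside the matching. Take a shortest such path $v_0,\dots,v_{2r+1}$ for $M$, and switch $M$ along it to obtain $M'$. Keep the marks off the path. Mark one end of each new edge, choosing $v_1$ and $v_{2r}$ if $r\ge1$.

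All of $V(M')$ is dominated by $D'$. So let $w\in N[D]\setminus V(M')$, and let $d\in D$ be a neighbour of $w$. If $d=v_i$ with $1<i<2r$, there would be a shorter augmenting path: $v_0,\dots,v_i,w$ for even $i$, and $w,v_i,\dots,v_{2r+1}$ for odd $i$. Hence $d$ is off the path, or $r\ge1$ and $d\in\{v_1,v_{2r}\}$. In either case $d\in D'$. ∎

**Part (b).** For a given $(M,D)$, the largest $i$ in Theorem 2 occurs at $W=N[D]$. The Auslander–Buchsbaum formula, $\operatorname{depth}S/I=|V|-1-\operatorname{pd}I$, thus gives
$$g(k)=\min\bigl\{\,|V\setminus N[D]|+|M|-k\ :\ e(M)<k\le|M|\,\bigr\}, \tag{4}$$
where $(M,D)$ runs over marked matchings.

Let $k<\nu(G)$, and let $(M,D)$ attain the minimum. If $|M|>k$, the same pair is allowed for $k+1$, so $g(k+1)\le g(k)-1$. If $|M|=k$, take $(M',D')$ from Lemma 5. It has exactly $k+1$ edges, so it is allowed for $k+1$, and
$$g(k+1)\le|V\setminus N[D']|\le|V\setminus N[D]|=g(k).$$
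This completes the proof of Theorem 1. ∎

## 5. A closed formula for the depth

Let $\gamma_k(G)$ be the least size of a dominating set of $G$ that spans fewer than $k$ edges. Each isolated vertex of $G$ simply adds $1$ to $g$, so we exclude such vertices.

**Theorem 6.** *If $G$ is a forest without isolated vertices and $1\le k\le\nu(G)$, then*
$$g(k)=\max\{0,\ \gamma_k(G)-k\}.$$

*Proof.* For $D\subseteq V$, put $c(D)=|D|+|V\setminus N[D]|$. Adding an undominated vertex to $D$ creates no edge and does not raise $c(D)$. So $\gamma_k=\gamma_k(G)$ is the minimum of $c(D)$ over all sets $D$ spanning fewer than $k$ edges. In a marked matching $(M,D)$, every edge inside $D$ is extra. Hence (4) gives $g(k)+k\ge\max\{k,\gamma_k\}$.

For the converse, root each component of $G$. Among the sets $D$ that span fewer than $k$ edges and satisfy $c(D)=\gamma_k$, choose one of least size. Subject to this, minimize the sum of the distances from its vertices to their roots.

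For $d\in D$, the set $P(d)=N[\{d\}]\setminus N[D\setminus\{d\}]$ has at least two elements, since otherwise we could delete $d$. It contains a child $d'$ of $d$. Indeed, otherwise it consists of $d$ and its parent, and we could replace $d$ by its parent.

The edges $dd'$ form a matching $M$ marked by $D$. The only neighbour of $d'$ in $D$ is $d$. No two of the vertices $d'$ are adjacent, because they lie outside $D$ while their parents lie in $D$. Thus all extra edges lie inside $D$, and $e(M)<k$. If $|M|\ge k$, formula (4) finishes the proof.

If $|M|<k$, we enlarge the marked matching one edge at a time, so that $N[D]$ grows strictly at each step or remains equal to $V$. On reaching $k$ edges we have $c(D)\le\max\{k,\gamma_k\}$, and (4) again finishes the proof.

It remains to describe one step. If $N[D]=V$, use Lemma 5. Otherwise take $v\notin N[D]$ and a neighbour $w$ of $v$. If $w$ is unmatched, add $vw$ and mark $w$. If not, then $wd\in M$ for some $d\in D$, and there are two cases.

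- If $d$ has an unmatched neighbour $u$, replace $wd$ by $vw$ and $du$, marking $w$ and $d$.
- If $d$ has no unmatched neighbour, move the mark from $d$ to $w$. Then $N[D]$ gains $v$ and loses nothing. Now apply Lemma 5. ∎

For the path on $n$ vertices, $\gamma_k=\lceil n/3\rceil$ for all $k$, and we recover the formula for paths in [4]. For a forest obtained by attaching a leaf to every vertex of another forest, $\gamma_k=\nu(G)$. So $g(k)=\nu(G)-k$, in agreement with [5, 9].

## References

1. C. Berge, *Two theorems in graph theory*, Proc. Nat. Acad. Sci. USA 43 (1957), 842–844.
2. M. Bigdeli, J. Herzog, R. Zaare-Nahandi, *On the index of powers of edge ideals*, Comm. Algebra 46 (2018), 1080–1095.
3. T. Chau, K. K. Das, A. Roy, K. Saha, *Admissible matchings and the Castelnuovo–Mumford regularity of square-free powers*, arXiv:2504.11941.
4. M. Crupi, A. Ficarra, E. Lax, *Matchings, squarefree powers and Betti splittings*, Illinois J. Math.; arXiv:2304.00255.
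5. K. K. Das, A. Roy, K. Saha, *Square-free powers of Cohen–Macaulay forests, cycles, and whiskered cycles*, arXiv:2409.06021.
6. A. Engström, *Complexes of directed trees and independence complexes*, Discrete Math. 309 (2009), 3299–3309.
7. N. Erey, J. Herzog, T. Hibi, S. Saeedi Madani, *The normalized depth function of squarefree powers*, Collect. Math. 75 (2024), 409–423.
8. N. Erey, T. Hibi, *Squarefree powers of edge ideals of forests*, Electron. J. Combin. 28 (2021), Paper 2.32.
9. R. Ghosh, S. Selvaraja, *Cohen–Macaulay squarefree powers of edge ideals of very well-covered graphs*, arXiv:2603.02824.
10. J. Herzog, T. Hibi, *Monomial Ideals*, Graduate Texts in Mathematics 260, Springer, 2011.
11. K. Kimura, *Non-vanishingness of Betti numbers of edge ideals*, in: Harmony of Gröbner Bases and the Modern Industrial Society, World Scientific, 2012, 153–168.
12. X. Zheng, *Resolutions of facet ideals*, Comm. Algebra 32 (2004), 2301–2324.
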